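\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Steenrod's problem and iterated doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed oriented $n$-manifold is dominated by a manifold obtained from a disc by doubling $O(n\log n)$ times along parts of the boundary. More generally, these manifolds represent a fixed multiple of every integral homology class.

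We deduce a counterpart of Gaifullin's realization theorem in which the covering degree is bounded: every closed oriented manifold is dominated by an aspherical manifold glued by reflections from boundedly many copies of one simple polytope.

When pieces may be discarded between doublings, we determine exactly which integral classes are represented.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Doubles and the realization of homology classes}

Let $W$ be a compact oriented smooth manifold and let $A\subseteq\partial W$ be a compact submanifold of codimension zero. The \emph{double of $W$ along $A$} is $D_AW=W\cup_A\overline W$, with corners treated in the usual way. A \emph{$k$-fold double of the disc} is a manifold obtained from $D^n$ by $k$ such operations. Some examples are familiar.

\begin{fact}
Every closed connected oriented surface is a $2$-fold double of $D^2$. The torus $T^n$ is an $n$-fold double of $D^n$.
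\end{fact}

For a surface of genus $g$, double the disc along $g+1$ disjoint arcs, and then double the result along its whole boundary. For the torus, double a cube along each pair of opposite faces in turn.

In higher dimensions these manifolds are rare. A closed one has an orientation-reversing involution, and it embeds in $\RR^{n+1}$ (see Section~\ref{sub:cut}). The construction is also rigid: a piece of the boundary can be glued only to its own mirror image, and every gluing duplicates all that has been built so far.

We ask whether there are nevertheless enough of them to carry all of homology. A class $\alpha\in H_n(X)$ is \emph{represented} by a closed oriented manifold $N$ if $\alpha=f_*[N]$ for some map $f\colon N\to X$. (Coefficients are integral unless stated.) If $N$ represents a non-zero multiple of the fundamental class of $M$, then $N$ \emph{dominates} $M$.

Answering a question of Steenrod, Thom~\cite{thom} showed that a non-zero multiple of every class is represented by a manifold. Carlson and Toledo~\cite{ct} raised the problem of finding an easily described family of manifolds that dominate all others. Our main result gives such a family.

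\begin{theorem}\label{thm:main}
Let $n\ge2$ and put $k(n)=1+(n-1)\lceil\log_2 2n\rceil$. For every path-connected space $X$ and every $\alpha\in H_n(X)$, the class $(n!)^{n-1}\alpha$ is represented by a closed connected $k(n)$-fold double of $D^n$.

In particular, every closed connected oriented $n$-manifold is dominated by such a double.
\end{theorem}

Some multiplier is needed. A closed hypersurface of $\RR^5$ is spin, so every map from it to $\mathbb{CP}^2$ has even degree. The number of doublings must also grow with $n$. A $k$-fold double is a union of $2^k$ discs, so its cup-length is less than $2^k$, and it can dominate $T^n$ only if $2^k>n$.

Our second result concerns reflection groups. Let $Q$ be a flag simple $n$-polytope. Its right-angled Coxeter group $W_Q$ has one generator of order two for each facet, and two generators commute when their facets meet. Suppose $W_Q\to\Gamma$ is a finite quotient with torsion-free kernel, and write $\lambda_F$ for the image of the generator at the facet $F$. Then
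\[
N(Q,\Gamma)=(\Gamma\times Q)/\!\sim,\qquad (\gamma,x)\sim(\gamma\lambda_F,x)\ \text{ for }x\in F,
\]
is a closed aspherical manifold~\cite{davis}. When $\Gamma=(\ZZ/2)^n$ it is called a \emph{small cover}~\cite{dj-small}.

Gaifullin~\cite{g1,g2} proved that every closed oriented manifold is dominated by some $N(Q,\Gamma)$. In his theorem $Q$ is the permutohedron, while $\Gamma$ depends on the target and has unbounded order. We show that the group can be bounded instead.

\begin{theorem}\label{thm:coxeter}
Every closed connected oriented manifold of dimension $n\ge2$ is dominated by an orientable manifold $N(Q,\Gamma)$, where $Q$ is a flag simple polytope and $\Gamma$ is a $2$-group of order at most $2^{2^{k(n)}+n}$. This manifold is a regular cover of a small cover.
\end{theorem}

The multiplier can be understood exactly if we allow pieces to be discarded. A \emph{cut double} of a closed oriented manifold $N$ is the double, along its whole boundary, of a compact codimension-zero submanifold of $N$. Equivalently, it has the form $\{(x,t)\in N\times\RR: t^2=h(x)\}$, where $0$ is a regular value of a smooth function $h$. So iterating this operation amounts to adjoining square roots.

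\begin{theorem}\label{thm:sharp}
Let $n\ge2$, let $X$ be a connected CW complex and let $\alpha\in H_n(X)$. The following are equivalent, where manifolds need not be connected.
\begin{enumerate}[label=(\roman*)]
\item The class $\alpha$ is represented by a manifold obtained from $S^n$ by finitely many cut doublings.
\item The class $\alpha$ is represented by a closed hypersurface of $\RR^{n+1}$.
\item The suspension of $\alpha$ lies in the image of the Hurewicz homomorphism $\pi_{n+1}(\Sigma X)\to H_{n+1}(\Sigma X)$.
\end{enumerate}
When these conditions hold, at most $n^3$ cut doublings are needed.
\end{theorem}

The equivalence of (ii) and (iii) is a standard Pontryagin--Thom argument. The new assertion is that they imply (i).

\subsection{A model case}

A double is symmetric, but a map defined on it need not be. A map $D_AW\to X$ is a pair of maps $f_0,f_1\colon W\to X$ agreeing on $A$, and it carries the chain $f_0-f_1$. After $k$ doublings we have an alternating sum of $2^k$ singular discs. We must choose the discs so that their boundaries cancel in a pattern that doubling can produce.

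Suppose for instance that $f\colon T^2\to X$ is given. On the unit square consider the four maps
\[
f(x,y),\qquad f(0,y),\qquad f(x,0),\qquad f(0,0).
\]
They agree in pairs on the vertical sides, and in different pairs on the horizontal sides. They therefore define a map on a $2$-fold double of the square. The last three contribute nothing to $H_2(X)$, and serve only to cancel the boundary of the first.

A general cycle has no projections onto its skeleta. It does have projections at the level of chains, and the Dold--Thom theorem turns these into $n$-valued maps, which become single-valued on a ramified cover. We use them to cancel one skeleton at a time. The other ingredient is that doubling induces subtraction on homotopy groups, even though it obeys almost no identities as an operation on spaces.

\subsection{Relation to previous work}

The closest earlier results are Gaifullin's, described above; in~\cite{g3} he replaces the permutohedron by other graph-associahedra. Other dominating families come from hyperbolization~\cite{dj-hyp,ontaneda}. Hypersurfaces of $\RR^{n+1}$ also form a dominating family, because a suspension is rationally a wedge of spheres~\cite{berstein}. We do not know of an earlier statement of Theorem~\ref{thm:main} or Theorem~\ref{thm:coxeter}, either as a result or as a conjecture.

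The passage from symmetric products to ramified covers is classical; see Smith~\cite{smith}. Doubling is also the combinatorial effect of the Cauchy--Schwarz inequality. In that setting Manners~\cite{manners} performs asymmetric calculations inside configurations built by doubling, including an addition made from two doublings. Lemma~\ref{lem:cancel} is a homotopical form of this technique. The recursion in Lemma~\ref{lem:malcev} is the one used in universal algebra to obtain a Mal'cev operation from a difference term on a solvable algebra; see~\cite{fm}.

\subsection{Outline of the paper}

Section~\ref{sec:framework} translates doubling into a question about relative homotopy groups. Theorems~\ref{thm:main}, \ref{thm:coxeter} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main}, \ref{sec:coxeter} and~\ref{sec:sharp}. Section~\ref{sec:questions} records what we have not been able to prove.

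\section{The doubling framework}\label{sec:framework}

Throughout, $n\ge2$. We write $C^{(d)}$ for the $d$-skeleton of a complex $C$, and $|\omega|$ for the sum of the coordinates of $\omega\in\{0,1\}^j$.

\subsection{Doubling the target}

\begin{definition}
For a pair $(P,U)$ of compact polyhedra, put
\[
\Psi(P,U)=\bigl(P\times P,\ (U\times U)\cup\Delta\bigr),
\]
where $\Delta$ is the diagonal of $P\times P$.
\end{definition}

The difference of the two projections kills singular chains in $\Delta$ and sends chains in $U\times U$ to chains in $U$. By excision it defines a homomorphism
\[
\eps\colon H_n(\Psi(P,U))\to H_n(P,U).
\]

\begin{lemma}\label{lem:unfold}
Let $P$ be connected and let $U$ be connected or empty. Let $W$ be a compact connected oriented $n$-manifold with non-empty boundary, and let $f\colon(W,\partial W)\to\Psi(P,U)$ be a map. Then $\eps f_*[W]$ is the image of the fundamental class under a map $(W',\partial W')\to(P,U)$, where $W'=D_AW$ is connected. The boundary of $W'$ is empty exactly when $U$ is.
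\end{lemma}

\begin{proof}
We first homotope $f$ and write $\partial W=A\cup B$, for codimension-zero submanifolds with common boundary, so that $f(A)\subseteq\Delta$ and $f(B)\subseteq U\times U$. If $U$ is empty, take $A=\partial W$.

Otherwise, the projection from the double mapping cylinder
\begin{equation}\label{eq:cyl}
\Delta\ \cup\ (U\times[0,1])\ \cup\ (U\times U)
\end{equation}
to $(U\times U)\cup\Delta$ is a homotopy equivalence. After a homotopy, $f|_{\partial W}$ lifts to~\eqref{eq:cyl}. This space is connected, so we may assume that the lift meets both ends. Approximate the cylinder coordinate of the lift by a smooth function, and cut $\partial W$ at a regular value near $1/2$. This gives non-empty $A$ and $B$ as required.

The two coordinates of $f$ now agree on $A$ and send $B$ into $U$. Together they give the desired map on $D_AW$.
\end{proof}

Fix a finite connected complex $X$ with a base point $*$, and set $(P_j,U_j)=\Psi^j(X,\emptyset)$. Thus $P_j=X^{\{0,1\}^j}$. For $j\ge1$ the subspace $U_j$ is connected and contains the base point. We call
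\[
\val=\eps^j\colon H_n(P_j,U_j)\to H_n(X)
\]
the \emph{value}, and use the same name for its composite with $H_n(P_j)\to H_n(P_j,U_j)$. Theorems~\ref{thm:main} and~\ref{thm:coxeter} will both follow from the next statement.

\begin{proposition}\label{prop:key}
Let $k=k(n)$. For every $\alpha\in H_n(X)$ there is a map $f\colon(D^n,S^{n-1})\to(P_k,U_k)$ with $\val f_*[D^n]=(n!)^{n-1}\alpha$.
\end{proposition}

\subsection{Cancelling discs}

For the rest of this section, $P$ and $U$ are connected and the base point lies in $U$. A \emph{$d$-disc} is a map $(D^d,S^{d-1})\to(P,U)$. It is \emph{compressible} if it is homotopic, relative to its boundary, to a map into $U$. This property is invariant under homotopies of pairs.

\begin{definition}
For $d\ge2$, let $\bar\pi_d(P,U)$ be the largest abelian quotient of $\pi_d(P,U)$ on which $\pi_1(U)$ acts trivially. Let $\bar\pi_1(P,U)=H_1(P,U)$.
\end{definition}

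Every $d$-disc $a$, based or not, has a class $[a]\in\bar\pi_d(P,U)$, and every element is the class of a based disc.

\begin{lemma}\label{lem:cancel}
Let $d\ge1$ and $j\ge2$. Suppose $(a_\omega)_{\omega\in\{0,1\}^j}$ are $d$-discs in $(P,U)$ with
\[
\sum_\omega(-1)^{|\omega|}[a_\omega]=0.
\]
Then the disc in $\Psi^j(P,U)$ with coordinates $a_\omega$ is compressible.
\end{lemma}

\begin{proof}
Write $\Psi^j(P,U)=(P^{2^j},V)$. Since $V\supseteq U^{2^j}$, we may homotope the discs independently, and so assume they are based.

Suppose $d\ge2$, and put $\pi=\pi_d(P,U)$. The inclusion $(P\times P,U\times U)\to\Psi(P,U)$ induces a homomorphism
\[
s\colon\pi\times\pi\to\pi_d(\Psi(P,U))
\]
with $s(a,a)=1$. Setting $\iota(a)=s(a,1)$, we get $s(1,a)=\iota(a)^{-1}$. The two factors of $\pi\times\pi$ commute, so $\iota$ has abelian image.

For $\gamma\in\pi_1(U)$, the loop $(\gamma,1)$ fixes $(1,a)$. It therefore fixes $s(1,a)$, and so fixes $\iota(a)$. It also carries $\iota(a)$ to $\iota(\gamma a)$. Hence $\iota$ factors through $\bar\pi_d(P,U)$.

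Now apply the identity $s(a,b)=\iota(a)\iota(b)^{-1}$ at each of the $j$ levels. The class of our disc in $\pi_d(P^{2^j},V)$ is the image of $\sum_\omega(-1)^{|\omega|}[a_\omega]$ under the composite of the successive maps $\iota$. So it is trivial.

Suppose $d=1$. We may take each $a_\omega$ to be a based loop. Let $G=\pi_1(P)$, and let $H\le G^{2^j}$ be the image of $\pi_1(V)$. We must show that $(a_\omega)\in H$.

By induction on $j$, the space $V$ contains each tuple having one point $x\in P$ at both ends of an edge of the cube $\{0,1\}^j$, and $*$ elsewhere. So $H$ contains the corresponding elements of $G^{2^j}$. The commutator of two of these, on distinct edges through $\omega$, is an arbitrary commutator in position $\omega$ alone. Thus $H\supseteq[G,G]^{2^j}$. Modulo this subgroup, the edge elements generate the kernel of the alternating sum $H_1(P)^{2^j}\to H_1(P)$. Since $H$ also contains the image of $\pi_1(U)^{2^j}$, it contains the kernel of the alternating sum to $H_1(P,U)$.
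\end{proof}

\subsection{Obstruction cocycles}

Let $C$ be a finite complex and let $f\colon C\to P$ send $C^{(d-1)}$ into $U$. Define a cellular cochain with values in $\bar\pi_d(P,U)$ by
\[
o(f)(\sigma)=[f|_\sigma]
\]
for each oriented $d$-cell $\sigma$.

\begin{lemma}\label{lem:obs}
The following hold for $d\ge1$.
\begin{enumerate}[label=(\roman*)]
\item The cochain $o(f)$ is a cocycle, and $o(fg)=g^\#o(f)$ for every cellular map $g\colon C'\to C$.
\item For every $b\in C^{d-1}(C;\bar\pi_d(P,U))$ there is a null-homotopic map $h\colon C\to P$ with $h(C^{(d-1)})\subseteq U$ and $o(h)=\delta b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume the complexes are connected. There is a natural isomorphism $\bar\pi_d(C,C^{(d-1)})\cong H_d(C,C^{(d-1)})$, by the relative Hurewicz theorem if $d\ge2$ and by definition if $d=1$. The right side is the group of cellular $d$-chains modulo boundaries, and $o(f)$ is the homomorphism induced on it by $f$.

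For (ii), choose a based disc of class $b(\tau)$ for each oriented $(d-1)$-cell $\tau$. These define a map to $P$ from a wedge $E$ of copies of $D^d$. Map $C^{(d-1)}$ to $E$ by collapsing $C^{(d-2)}$ and sending each $\tau$ with degree one onto the boundary of its own disc. If $d=1$, this means sending the vertex $\tau$ to the free end of its interval. As $E$ is contractible, this extends to a cellular map $C\to E$. The composite $h\colon C\to P$ satisfies $o(h)(\sigma)=b(\partial\sigma)$.
\end{proof}

\section{A proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Symmetric products}

Let $C$ be a finite connected based complex. Write $\SP^mC$ for its $m$th symmetric product. Write $\eta\colon C\to\AG(C)$ for the inclusion into the free abelian topological group on $C$ with the base point as zero. We use the following classical facts~\cite{dt,dp}.

\begin{enumerate}[label=(\Alph*)]
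\item The map $\SP^\infty C\to\AG(C)$ is a weak equivalence. For $2\le m\le\infty$ we have $\pi_1(\SP^mC)\cong H_1(C)$, compatibly with the inclusions.
\item For a finite complex $Z$, homotopy classes of maps $Z\to\AG(C)$ correspond to chain homotopy classes of chain maps $C_*(Z)\to C_*(C,*)$. The correspondence is additive and natural in $Z$, and takes $\eta g$ to $g_\#$. This is the Dold--Kan correspondence.
\item For $e,m\ge1$, the reduced homology of $\SP^mS^e/\SP^{m-1}S^e$ vanishes in degrees less than $m$; see~\cite[\S12]{dp}.
\end{enumerate}

We recall why these imply the following stability statement.

\begin{lemma}\label{lem:stable}
The pair $(\SP^\infty C,\SP^nC)$ is $n$-connected.
\end{lemma}

\begin{proof}
By homotopy invariance we may assume $C$ has one vertex. Then $\SP^mC$ is built from $\SP^{m-1}C$ by attaching the contractible spaces
\[
E=\prod_\sigma\SP^{m_\sigma}(D^{\dim\sigma}),\qquad \sum_\sigma m_\sigma=m,
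\]
in increasing order of dimension. Here $\sigma$ runs over the cells of positive dimension, and $E$ is attached along the set $\partial E$ of configurations that meet a boundary sphere. By (C) and the K\"unneth formula, $H_i(E,\partial E)=0$ for $i<m$.

Every local system is trivial on $E$. Hence $(\SP^\infty C,\SP^nC)$ has no homology in degrees at most $n$, with any local coefficients. By (A), the relative Hurewicz theorem applies to the universal covers and gives the result.
\end{proof}

\subsection{Multi-valued projections}

\begin{lemma}\label{lem:proj}
Let $C$ be a finite connected simplicial complex of dimension at most $n$, and let $1\le d<n$. There are a finite simplicial complex $C'$ of dimension at most $n$ and cellular maps $p,g_1,\dots,g_n\colon C'\to C$ such that:
\begin{enumerate}[label=(\alph*)]
\item $p_*H_n(C')\supseteq n!\,H_n(C)$;
\item $\sum_i(g_i)_*=0$ on $H_n(C')$;
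\item $\sum_ig_i^*=p^*$ on $H^d(C;\pi)$ for every abelian group $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define an endomorphism $r$ of $C_*(C)$ as follows. It is the identity in degrees at most $d$ and zero in degrees above $d+1$. In degree $d+1$ it is a projection whose kernel is the group of cycles; this group is a direct summand because the boundaries form a free abelian group. Then $r$ is a chain map, and it induces zero on $H_n(C)$ and the identity on $H^d(C;\pi)$.

By (A), (B) and Lemma~\ref{lem:stable}, $r$ is realized by a map $g\colon C\to\SP^nC$. Triangulate the product $C^n$ equivariantly so that the quotient map to $\SP^nC$ is simplicial. After a homotopy, $g$ is simplicial on a subdivision of $C$. Put
\[
C'=\{(x,y_1,\dots,y_n)\in C\times C^n: g(x)=[y_1,\dots,y_n]\},
\]
and let $p,g_1,\dots,g_n$ be its coordinates.

This is a finite complex on which the symmetric group $\mathfrak S_n$ acts with quotient $C$. So it has dimension at most $n$, and the homology transfer~\cite[Chapter III]{bredon} gives (a). As maps to $\AG(C)$ we have $\sum_i\eta g_i=gp$. By (B), $\sum_i(g_i)_\#$ is chain homotopic to $rp_\#$ as a map to $C_*(C,*)$, which gives (b) and (c). Finally, homotope all the maps to be cellular for the original triangulation of $C$.
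\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $j=\lceil\log_22n\rceil$. For $0\le d\le n-1$ we construct a finite connected simplicial complex $C$ of dimension at most $n$, a class $c\in H_n(C)$ and a map $f\colon C\to P_{1+dj}$ such that
\begin{equation}\label{eq:induct}
f(C^{(d)})\subseteq U_{1+dj},\qquad \val f_*c=(n!)^d\alpha.
\end{equation}
For $d=0$, take $C=X^{(n)}$, a class $c$ mapping to $\alpha$, and $f(x)=(x,*)$, homotoped to send the vertices into $U_1$.

Suppose $(C,c,f)$ has been constructed for $d-1$, and write $(P,U)$ for the pair at that stage. Apply Lemma~\ref{lem:proj} and choose $c'\in H_n(C')$ with $p_*c'=n!\,c$. By part (c) of that lemma and Lemma~\ref{lem:obs}(i), the cocycle $o(fp)-\sum_io(fg_i)$ is a coboundary. Lemma~\ref{lem:obs}(ii) gives a null-homotopic $h\colon C'\to P$ for which
\begin{equation}\label{eq:balance}
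o(fp)+o(h)-\sum_{i=1}^no(fg_i)=0
\end{equation}
holds as an identity of cochains.

The cube $\{0,1\}^j$ has at least $n\ge2$ vertices of each parity. Place $fp$ and $h$ at two even vertices, place $fg_1,\dots,fg_n$ at $n$ odd vertices, and place the constant map at all the others. These are the coordinates of a map
\[
f'\colon C'\to P^{2^j}=P_{1+dj}.
\]
By~\eqref{eq:balance} and Lemma~\ref{lem:cancel}, its restriction to each $d$-simplex is compressible. So after a homotopy $f'$ sends the $d$-skeleton into $U_{1+dj}$. By Lemma~\ref{lem:proj}(b),
\[
\val f'_*c'=\val f_*\Bigl(p_*c'-\sum_i(g_i)_*c'\Bigr)=n!\,\val f_*c.
\]
If $C'$ is disconnected, join its components by edges and map these into $U_{1+dj}$. This establishes~\eqref{eq:induct} for $d$.

When $d=n-1$, each $n$-simplex of $C$ gives an $n$-disc in $(P_k,U_k)$. The image of $c$ in $H_n(P_k,U_k)$ is an integer combination of the classes of these discs. As $U_k$ is connected, it lies in the Hurewicz image of the group $\pi_n(P_k,U_k)$.
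\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every homology class of a path-connected space comes from a finite connected simplicial complex, so we may assume $X$ is one. Take the disc given by Proposition~\ref{prop:key} and apply Lemma~\ref{lem:unfold} to it $k(n)$ times. Since $U_0$ is empty, the last manifold is closed.
\end{proof}

\section{A proof of Theorem~\ref{thm:coxeter}}\label{sec:coxeter}

\subsection{Commuting involutions}

Define sets $\cT_j$ of involutions of $\{0,1\}^j$ recursively. The set $\cT_0$ is empty. View $\{0,1\}^{j+1}$ as two copies of $\{0,1\}^j$. Then $\cT_{j+1}$ consists of the swap of the two copies, together with all pairs $(\tau,\tau')\in\cT_j\times\cT_j$ acting on the copies separately.

Each element of $\cT_j$ changes the parity of every $\omega$. It lies in the iterated wreath product $G_j$ of $j$ copies of $\ZZ/2$, a group of order $2^{2^j-1}$. Letting $G_j$ permute the coordinates of $P_j$, we have
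\[
U_j=\bigcup_{\tau\in\cT_j}\Fix(\tau).
\]

\begin{lemma}\label{lem:cover}
Let $Z$ be a compact polyhedron and $j\ge1$. Every map $Z\to U_j$ is homotopic to a map $f$ for which there is an open cover $(O_\tau)_{\tau\in\cT_j}$ of $Z$ such that $f(O_\tau)\subseteq\Fix(\tau)$, and $\tau$ commutes with $\tau'$ whenever $O_\tau$ meets $O_{\tau'}$.
\end{lemma}

\begin{proof}
The case $j=1$ is trivial. Given $f\colon Z\to U_{j+1}$, lift it up to homotopy to the cylinder~\eqref{eq:cyl}, and approximate the cylinder coordinate by a piecewise linear function $t$. Then $A=\{t\le2/3\}$ and $B=\{t\ge1/3\}$ are subpolyhedra whose interiors cover $Z$, and we may assume $f(A)\subseteq\Delta$ and $f(B)\subseteq U_j\times U_j$.

The two coordinates of $f|_B$ define a map $B\cup_{A\cap B}B\to U_j$. Apply the inductive hypothesis to it. The resulting homotopy of $f|_B$ keeps $A\cap B$ in $\Delta$, so it extends over $A$ within $\Delta$. Let $O^0_\tau,O^1_\tau\subseteq B$ be the traces of the resulting cover on the two copies of $B$. They agree on $A\cap B$. Define
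\begin{align*}
O_{\mathrm{swap}}&=\intr A,\\
O_{(\tau,\tau)}&=O^0_\tau\cap O^1_\tau\cap\intr B,\\
O_{(\tau,\tau')}&=(O^0_\tau\cap O^1_{\tau'})\setminus A\qquad(\tau\ne\tau').
\end{align*}
These sets are open in $Z$ and cover it, and $f$ sends each into the corresponding fixed set. Two pairs whose sets meet commute coordinatewise. The set $O_{\mathrm{swap}}$ meets only the sets of diagonal pairs, and these pairs commute with the swap.
\end{proof}

\subsection{Building the manifold}

Let $X=M$ be a closed connected oriented $n$-manifold, or a finite complex homotopy equivalent to it. Let $f=(f_\omega)$ be the disc given by Proposition~\ref{prop:key} for $\alpha=[M]$. Apply Lemma~\ref{lem:cover} to $f|_{S^{n-1}}$, and extend the homotopy over the disc.

Triangulate $S^{n-1}$ by an iterated barycentric subdivision $K$ of the boundary of a simplex. Take it so fine that the closed dual cell $F_v$ of each vertex $v$ lies in some set $O_{\tau_v}$. The complex $K$ is flag and is the boundary of a simplicial polytope. So the disc with the facets $F_v$ may be identified with a flag simple polytope $Q$.

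Each vertex $v$ is the barycentre of a simplex of the previous subdivision, of dimension $i(v)\in\{0,\dots,n-1\}$. Adjacent vertices have different values of $i(v)$. Let $u_0,\dots,u_{n-1}$ be a basis of $(\ZZ/2)^n$, and let $\Gamma$ be the group generated by
\[
\lambda_v=(\tau_v,u_{i(v)})\in G_k\times(\ZZ/2)^n.
\]
The elements $\lambda_v$ at facets with a common point commute and are independent. Every finite subgroup of $W_Q$ is conjugate into the subgroup belonging to such a set of facets. Hence $\Gamma$ is a quotient of $W_Q$ with torsion-free kernel. The same holds for its quotient $(\ZZ/2)^n$, so $N=N(Q,\Gamma)$ is a regular cover of a small cover. The order of $\Gamma$ is as claimed.

There is a character $\sgn\colon\Gamma\to\{\pm1\}$ taking every $\lambda_v$ to $-1$. Choose a fundamental chain $q$ of $Q$ whose boundary simplices each lie in a facet. Then $\sum_\gamma\sgn(\gamma)\,\gamma q$ is a fundamental cycle of $N$.

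For each $\omega\in\{0,1\}^k$, define
\[
\phi_\omega\colon N\to M,\qquad \phi_\omega(\gamma,x)=f_{\gamma^{-1}\omega}(x).
\]
This respects the identifications because $f(F_v)\subseteq\Fix(\tau_v)$. Let $\Omega$ be the $\Gamma$-orbit of $\omega$. Each generator reverses parity, so $\phi_\omega$ sends the fundamental cycle to
\[
\pm\frac{|\Gamma|}{|\Omega|}\,z_\Omega,\qquad\text{where}\quad z_\Omega=\sum_{\omega'\in\Omega}(-1)^{|\omega'|}(f_{\omega'})_\#q.
\]
In particular each $z_\Omega$ is a cycle. Their sum over all orbits represents $\val f_*[D^n]=(n!)^{n-1}[M]$. So some $z_\Omega$ is non-zero in homology, and the corresponding $\phi_\omega$ has non-zero degree. This proves Theorem~\ref{thm:coxeter}.\qed

\section{A proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{Cut doubles}\label{sub:cut}

Suppose $N\subseteq\RR^{n+1}$ is a closed hypersurface and $W\subseteq N$ has codimension zero. The double of $W$ is the boundary of a copy of $W\times[-1,1]$ in a collar of $N$. This proves (i)$\Rightarrow$(ii). Since $D_AW$ embeds in the full double of $W$, it also shows that iterated doubles of the disc embed in $\RR^{n+1}$.

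For a connected hypersurface $N\subseteq S^{n+1}$, collapsing the two complementary regions of a collar gives a map $S^{n+1}\to\Sigma N$ of degree $\pm1$. Applying this to each component proves (ii)$\Rightarrow$(iii).

It remains to prove that (iii) implies (i) with at most $n^3$ steps. By compactness and homotopy invariance, we may assume $X$ is the realization of a finite simplicial set with one vertex. For a connected realization $Y$ of a finite simplicial set, put
\[
\Phi Y=(Y\times Y)/\Delta.
\]
This is a space of the same kind, based at the image of $\Delta$. Write $x\ominus y$ for the image of $(x,y)$, so that $x\ominus x=*$. As before, the difference of the projections defines $\eps\colon H_n(\Phi Y)\to H_n(Y)$.

\begin{lemma}\label{lem:cut}
If $N$ represents $\beta\in H_n(\Phi Y)$, then a cut double of $N$ represents $\eps\beta$.
\end{lemma}

\begin{proof}
Replace $\Phi Y$ by the mapping cone of $\Delta\to Y\times Y$. Approximate the cone coordinate on $N$ by a smooth function, and cut at a regular value near the middle of the cone. The side $W$ away from the cone point has a map $(W,\partial W)\to(Y\times Y,\Delta)$, which carries $\beta$ by excision. Its two coordinates give the required map on the double of $W$.
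\end{proof}

In this section, for a map $a\colon Z\to\Phi^jX$ we write $\val(a)=\eps^ja_*\colon H_n(Z)\to H_n(X)$. Then
\begin{equation}\label{eq:val}
\val(a\ominus b)=\val(a)-\val(b).
\end{equation}
By Lemma~\ref{lem:cut}, it suffices to find $a\colon S^n\to\Phi^jX$ with $j\le n^3$ and $\val(a)[S^n]=\alpha$.

\subsection{A Mal'cev operation}

Define maps $m_d\colon Y^3\to\Phi^{2d}Y$ and $e_d\colon Y\to\Phi^{2d}Y$, for all such $Y$, by
\begin{align*}
m_1(x,y,z)&=(x\ominus*)\ominus(y\ominus z),& e_1(x)&=(x\ominus*)\ominus*,\\
m_{d+1}(x,y,z)&=m_1\bigl(m_d(x,y,z),\,m_d(y,y,z),\,e_d(z)\bigr),& e_{d+1}&=e_1e_d.
\end{align*}
By induction and~\eqref{eq:val}, composing with $e_d$ preserves values, and
\begin{equation}\label{eq:malcev}
m_d(x,y,y)=e_d(x),\qquad \val m_d(a,b,c)=\val(a)-\val(b)+\val(c).
\end{equation}
The other cancellation law expected of $x-y+z$ holds up to homotopy in low dimensions.

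\begin{lemma}\label{lem:malcev}
Let $(A,B)$ be a CW pair whose relative cells have dimensions between $1$ and $d$. If $a,b\colon A\to Y$ agree on $B$, then $m_d(a,a,b)\simeq e_db$ relative to $B$.
\end{lemma}

\begin{proof}
We first show that $m_1(a,a,b)\simeq e_1b$ relative to $B$ when $(A,B)=(D^i,S^{i-1})$, for any $i\ge1$. The two maps agree on the boundary, so together they form a sphere in $\Phi^2Y$, which we must show is null-homotopic. Its homotopy class depends only on that of the sphere $a\cup b$ in $Y$. We may therefore assume that $a$ is constant at the base point, so that $[b]\in\pi_i(Y)$.

The homomorphism $\pi_i(Y)^2\to\pi_i(\Phi Y)$ kills the diagonal, so $[*\ominus b]=[b\ominus*]^{-1}$. Using this in $Y$ and then in $\Phi Y$ gives
\[
[m_1(*,*,b)]=[*\ominus(*\ominus b)]=[(b\ominus*)\ominus*]=[e_1b],
\]
as required. Applied to each cell, this proves the case $d=1$.

For the step from $d$ to $d+1$, put $u=m_d(a,a,b)$ and $v=e_db$. By induction and homotopy extension, $u$ is homotopic relative to $B$ to a map $u'$ that equals $v$ on $B\cup A^{(d)}$. Then
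\[
m_{d+1}(a,a,b)=m_1(u,u,v)\simeq m_1(u',u',v)\simeq e_1v=e_{d+1}b
\]
relative to $B$, where the second homotopy is the single-cell case applied to each $(d+1)$-cell.
\end{proof}

\subsection{Extending over the James construction}

Let $JX$ be the James reduced product, the free topological monoid on $X$ with unit $*$. Let $J_r$ be the $n$-skeleton of the space of words of length at most $r$. Let $Z_r$ be the $n$-skeleton of the product $X^r$, and let $q_r\colon Z_r\to J_r$ be the multiplication map. Write $\sigma_r\colon H_n(Z_r)\to H_n(X)$ for the sum of the maps induced by the $r$ projections.

\begin{proposition}\label{prop:james}
For $1\le r\le n$ there is a map $\phi_r\colon J_r\to\Phi^{k_r}X$, where $k_r=(r-1)(nr+2)$, with $\val(\phi_rq_r)=\sigma_r$.
\end{proposition}

\begin{proof}
Take $\phi_1$ to be the inclusion, and suppose $\phi_{r-1}$ is given. Let $T_i\subseteq Z_r$ be the subcomplex where $x_i=*$, and let $\rho_i\colon Z_r\to T_i$ replace $x_i$ by $*$. Then $J_r$ is obtained by attaching $Z_r$ to $J_{r-1}$ along $T=T_1\cup\dots\cup T_r$.

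Let $\iota\colon X\to\Phi^{k_{r-1}}X$ be the iterate of $x\mapsto x\ominus*$. Define maps on $T$ and on $Z_r$ by
\[
\phi=e_1\phi_{r-1}q_r|_T,\qquad
\psi(x_1,\dots,x_r)=m_1\bigl(\phi_{r-1}(x_1\cdots x_{r-1}),\,*,\,\iota(x_r)\bigr).
\]
By~\eqref{eq:malcev}, they agree on $T_r$ and $\val(\psi)=\sigma_r$.

Suppose they agree on $T'=T_{i+1}\cup\dots\cup T_r$. Consider
\[
\psi'=m_n(\psi,\ \psi\rho_i,\ \phi\rho_i).
\]
Both $\psi\rho_i$ and $\phi\rho_i$ have as value the sum of the projections other than the $i$th, so $\val(\psi')=\sigma_r$. Since $\rho_i$ preserves $T'$, we have $\psi'=e_n\phi$ on $T'$. On $T_i$ we have $\psi'=m_n(\psi,\psi,\phi)$. By Lemma~\ref{lem:malcev} this is homotopic to $e_n\phi$ relative to $T_i\cap T'$, a subcomplex containing the only vertex. So after a homotopy $\psi'$ agrees with $e_n\phi$ on $T_i\cup T'$. Replace $(\psi,\phi)$ by $(\psi',e_n\phi)$.

After $r-1$ such steps the two maps agree on all of $T$. Since $\phi$ factors through $J_{r-1}$, they combine to give $\phi_r$. We have applied $\Phi$ a further $2+2n(r-1)=k_r-k_{r-1}$ times.
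\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume (iii). By James's theorem~\cite{james}, sending a word to the concatenation of the corresponding loops gives a weak equivalence $JX\to\Omega\Sigma X$. Its adjoint induces a homomorphism
\[
\theta\colon H_n(JX)\to H_{n+1}(\Sigma X)\cong H_n(X).
\]
Concatenation of loops corresponds to addition of maps out of a suspension, so $\theta(q_n)_*=\sigma_n$.

By (iii) there is a map $g\colon S^n\to JX$ with $\theta g_*[S^n]=\alpha$. As $X$ has one vertex, $J_n$ is the whole $n$-skeleton of $JX$, and we may assume $g$ takes values in it.

Write the cellular chain complex of $X$ as $\ZZ\oplus\bar C$. Multiplication induces the chain map
\[
(\ZZ\oplus\bar C)^{\otimes n}\to\bigoplus_{i=0}^n\bar C^{\otimes i}
\]
that deletes unit factors. Padding with units on the right is a chain section of this map. Hence $g_*[S^n]=(q_n)_*z$ for some $z\in H_n(Z_n)$, and
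\[
\val(\phi_ng)[S^n]=\sigma_n(z)=\theta(q_n)_*z=\alpha.
\]
Since $k_n=(n-1)(n^2+2)\le n^3$, Lemma~\ref{lem:cut} completes the proof.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{Abelian groups}

We have not been able to make the group in Theorem~\ref{thm:coxeter} abelian. Our proof needs the two halves of a double to close up independently, and the corresponding involutions do not commute with the swap.

\begin{question}
Is every closed oriented manifold dominated by some $N(Q,\Gamma)$ with $\Gamma$ abelian? Is it even dominated by a small cover?
\end{question}

\subsection{Sharper forms}

Theorem~\ref{thm:sharp} gives a necessary condition for a class to be represented by an iterated double of the disc. We do not know whether it is sufficient.

\begin{question}
Does Theorem~\ref{thm:sharp} remain true if no pieces may be discarded?
\end{question}

Finally, the least number of doublings needed to dominate all closed oriented $n$-manifolds lies between $\log_2(n+1)$ and $k(n)$. Its order of growth is open.

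\begin{thebibliography}{DJ91b}

\bibitem[Ber61]{berstein} I.~Berstein, \emph{Homotopy mod $\mathcal C$ of spaces of category $2$}, Comment. Math. Helv. \textbf{35} (1961).

\bibitem[Bre72]{bredon} G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CT89]{ct} J.~A.~Carlson and D.~Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69} (1989).

\bibitem[Dav83]{davis} M.~W.~Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. \textbf{117} (1983).

\bibitem[DJ91a]{dj-small} M.~W.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991).

\bibitem[DJ91b]{dj-hyp} M.~W.~Davis and T.~Januszkiewicz, \emph{Hyperbolization of polyhedra}, J. Differential Geom. \textbf{34} (1991).

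\bibitem[DP61]{dp} A.~Dold and D.~Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961).

\bibitem[DT58]{dt} A.~Dold and R.~Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. \textbf{67} (1958).

\bibitem[FM87]{fm} R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular varieties}, Cambridge University Press, 1987.

\bibitem[Gai08]{g1} A.~A.~Gaifullin, \emph{The manifold of isospectral symmetric tridiagonal matrices and realization of cycles by aspherical manifolds}, Proc. Steklov Inst. Math. \textbf{263} (2008).

\bibitem[Gai13]{g2} A.~A.~Gaifullin, \emph{Universal realisators for homology classes}, Geom. Topol. \textbf{17} (2013).

\bibitem[Gai16]{g3} A.~A.~Gaifullin, \emph{Small covers of graph-associahedra and realization of cycles}, Sb. Math. \textbf{207} (2016).

\bibitem[Jam55]{james} I.~M.~James, \emph{Reduced product spaces}, Ann. of Math. \textbf{62} (1955).

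\bibitem[Man21]{manners} F.~Manners, \emph{True complexity and iterated Cauchy--Schwarz}, arXiv preprint, 2021.

\bibitem[Ont20]{ontaneda} P.~Ontaneda, \emph{Riemannian hyperbolization}, Publ. Math. IH\'ES \textbf{131} (2020).

\bibitem[Smi83]{smith} L.~Smith, \emph{Transfer and ramified coverings}, Math. Proc. Cambridge Philos. Soc. \textbf{93} (1983).

\bibitem[Tho54]{thom} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954).

\end{thebibliography}

\end{document}
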